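\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\bOS}{\overline{\mathsf{OS}}}
\newcommand{\Cyc}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}

\title[The Koszul property for graphical compactifications]{The Koszul property for graphical and \\ modular compactifications}
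\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bM(\Gamma)$ be the wonderful compactification of the graphical arrangement of a connected graph $\Gamma$. Khoroshkin and Lyskov conjectured that its cohomology ring is Koszul for every $\Gamma$. This was known for chordal graphs.

First, we disprove the conjecture. For the cycle of length $n$ the ring is Koszul if and only if $n\le 7$, and it is never Koszul when $\Gamma$ has an induced cycle of length at least $8$. Second, we prove that the ring is Koszul whenever the edges of $\Gamma$ can be ordered so that all minimal broken circuits have at most three edges. This covers cographs, chordal bipartite graphs, chordal graphs and their complements. In particular, the modular compactifications attached to complete multipartite graphs have Koszul cohomology, and their Hilbert series determine their rational homotopy groups.
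\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}
A connected graph $\Gamma$ defines the arrangement of hyperplanes $\{z_u=z_v\}$ indexed by its edges. Blowing up the subspaces that correspond to connected subgraphs, one obtains a smooth projective variety $\bM(\Gamma)$, a wonderful compactification in the sense of De Concini and Procesi \cite{DCP95}. For a complete graph it is the moduli space of stable rational curves. For a complete multipartite graph $\K_\lambda$ it is one of Smyth's modular compactifications \cite{Smy13}, denoted $\bM_{0,\K_\lambda}$; see \cite[\S3.2]{KL24}.

Khoroshkin and Lyskov \cite{KL24} proved that the homology groups of the complex varieties $\bM(\Gamma)$ form a Koszul contractad, and used this to find the generating series of the Betti numbers of $\bM_{0,\K_\lambda}$. These results describe the additive structure of the quadratic algebra
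\[
A(\Gamma):=H^\bullet(\bM(\Gamma);\Q).
\]
Concerning the multiplication, they conjectured that \emph{$A(\Gamma)$ is a Koszul algebra for every connected graph $\Gamma$} \cite[\S4.4]{KL24}. When this holds, the rational homotopy groups of $\bM(\Gamma)$ can be read off from its Betti numbers.

Dotsenko \cite{Dot22} had proved this for complete graphs, and Coron \cite{Cor23} for chordal graphs. Most complete multipartite graphs are not chordal. For other building sets there are results in both directions. Mastroeni and McCullough \cite{MM23} showed that maximal building sets always give Koszul rings. Coron, Ferroni and Li \cite[Example 9.4]{CFL26} found a flag building set on the uniform matroid $U_{5,6}$ whose Chow ring is not Koszul. It is not the building set of connected subgraphs, so it does not decide the conjecture. In this paper we show that the conjecture is false in general and true for all the spaces $\bM_{0,\K_\lambda}$.

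\subsection{Counterexamples}
Let $\Cyc_n$ be the cycle of length $n$.

\begin{theorem*}[Theorem \ref{thm:counter}, Theorem \ref{thm:cycles}]\hfill
\begin{itemize}
\item The ring $A(\Cyc_n)$ is Koszul if and only if $n\le 7$.
\item If $\Gamma$ has an induced cycle of length at least $8$, then $A(\Gamma)$ is not Koszul. More precisely, $\Tor^{A(\Gamma)}_6(\Q,\Q)_7\ne0$ if this cycle has length $8$, and $\Tor^{A(\Gamma)}_4(\Q,\Q)_5\neq0$ if it is longer.
\end{itemize}
\end{theorem*}

In particular, the conjecture fails for almost all graphs.

\subsection{Koszul rings and modular compactifications}
Call a total ordering of the edges \emph{short} if every cycle of length at least $5$ has a chord that is smaller than all edges of one of the two arcs it cuts off. Equivalently, all minimal broken circuits have at most three edges. With two edges in place of three, this condition characterizes chordal graphs.

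\begin{theorem*}[Theorem \ref{thm:koszul}, Proposition \ref{prop:classes}, Corollary \ref{cor:homotopy}]\hfill
\begin{itemize}
\item If $\Gamma$ has a short ordering, then $A(\Gamma)$ is Koszul.
\item Cographs, chordal bipartite graphs, chordal graphs and complements of chordal graphs have short orderings.
\item For every connected complete multipartite graph $\K_\lambda$, the cohomology ring of $X=\bM_{0,\K_\lambda}$ is Koszul, and the ranks $r_k=\dim\pi_{k+1}(X)\otimes\Q$ are determined by
\[
\sum_i\dim H^{2i}(X;\Q)\,q^i=\prod_{k\geq1}(1-q^k)^{(-1)^kr_k}.
\]
\end{itemize}
\end{theorem*}

For bipartite graphs the two theorems match, once we allow pendant vertices to be attached (Corollary \ref{cor:bipartite}). We do not obtain a characterization of all graphs with Koszul cohomology. Every undecided graph is non-chordal and has no induced cycle of length greater than $7$.

Both theorems come from a dg resolution of $A(\Gamma)$ built from the Orlik--Solomon algebras of the boundary strata. Its acyclicity is the purity argument of Getzler \cite{Get95}, which also underlies the Koszul duality of \cite{KL24}. Closely related complexes appear in \cite{AP21,BDF22}. The resolution is useful because only the degree in the boundary divisors has to be controlled, so the Orlik--Solomon algebras themselves need not be Koszul.

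\subsection{Structure of the paper}
In \S\ref{sec:model} we construct the resolution and collect the homological tools. In \S\ref{sec:koszul} we prove the positive results and apply them to modular compactifications. In \S\ref{sec:cycles} we study graphs with one cycle, produce the counterexamples and settle the case of cycles.

\section{A resolution of the cohomology ring}\label{sec:model}

In this section we recall the presentation of $A(\Gamma)$, replace this ring by a dg algebra with more gradings, and derive a sufficient condition for the Koszul property. Throughout, $\Gamma=(V,E)$ is a connected simple graph with at least two vertices.

\subsection{Cohomology rings}
A \emph{tube} is a set $G\subset V$ with at least two elements such that the induced subgraph $\Gamma|_G$ is connected. Thus $V$ and all edges are tubes. A set of tubes is \emph{nested} if any two of its members are disjoint or comparable. Put
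\[
R=\Q[x_G\colon G\text{ a tube}]\big/\bigl(x_Gx_H\colon \{G,H\}\text{ is not nested}\bigr),\qquad h_e=\sum_{G\supset e}x_G\quad(e\in E).
\]
The ring $R$ has quadratic monomial relations, so it is Koszul \cite{Fro75}. By \cite{DCP95}, see also \cite[\S4.1]{KL24},
\[
A(\Gamma)=R/(h_e\colon e\in E).
\]
Here $x_G$ has weight $1$, and for $G\ne V$ it is the class of the boundary divisor $D_G$. The Koszul property means that $\Tor_i^{A(\Gamma)}(\Q,\Q)_j=0$ for all weights $j>i$.

\begin{lemma}\label{lem:retract}
For every tube $G$, the algebra $A(\Gamma|_G)$ is a retract of $A(\Gamma)$. Hence $\Tor^{A(\Gamma|_G)}(\Q,\Q)$ is a direct summand of $\Tor^{A(\Gamma)}(\Q,\Q)$.
\end{lemma}
\begin{proof}
Setting $x_H=0$ for $H\not\subset G$ defines a map $A(\Gamma)\to A(\Gamma|_G)$. To get a section, send $x_H$ to the sum of $x_{H'}$ over all tubes $H'$ such that $H$ is a connected component of $H'\cap G$. This sends $h_e$ to $h_e$. If $H_1,H_2$ intersect and are incomparable, then so are any corresponding $H_1',H_2'$. Thus all relations are preserved.
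\end{proof}

\subsection{Orlik--Solomon algebras of strata}
Let $\Lambda$ be the exterior algebra on generators $\omega_e$, $e\in E$. For $B\subset E$, let $\omega_B$ be the product of the corresponding generators, taken in a fixed order. For a tube $G$, let $\iota_G$ be the odd derivation with $\iota_G\omega_e=1$ if $e\subset G$ and $\iota_G\omega_e=0$ otherwise. Put $\partial=\iota_V$.

Let $\sigma$ be a nested set and $G\in\sigma\cup\{V\}$. In $\Gamma|_G$, contract each maximal member of $\sigma$ properly contained in $G$, discarding loops but keeping multiple edges. Call the result $\Gamma_{\sigma,G}$. The edge sets of these multigraphs partition $E$. Let $M_\sigma$ be the direct sum of their cycle matroids. Its Orlik--Solomon algebra is
\[
\OS_\sigma=\Lambda/I_\sigma,\qquad I_\sigma=(\partial\omega_C\colon C\text{ a circuit of }M_\sigma).
\]
We use the standard properties of these algebras from \cite{Yuz01}. A set that is dependent in $M_\sigma$ stays dependent when $\sigma$ is enlarged, so $I_\sigma\subset I_{\sigma'}$ for $\sigma\subset\sigma'$. For $G\in\sigma\cup\{V\}$, a circuit of $M_\sigma$ has either all or none of its edges in $G$, so $\iota_G$ acts on $\OS_\sigma$.

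The open strata $U_\sigma$ of $\bM(\Gamma)$ are indexed by nested sets not containing $V$. The stratum $U_\sigma$ is the product of the projective complements of the arrangements of the graphs $\Gamma_{\sigma,G}$. Therefore
\[
H^\bullet(U_\sigma;\Q)=\bOS_\sigma:=\bigcap_{G\in\sigma\cup\{V\}}\ker(\iota_G\colon\OS_\sigma\to\OS_\sigma).
\]

Consider the Koszul complex $K=R\otimes\Lambda$ with differential $d=\sum_Gx_G\iota_G$, so that $d\omega_e=h_e$. By the remarks above, the spaces $x^aI_{\supp a}$, for all nonzero monomials $x^a\in R$, span a dg ideal $I\subset K$. Put
\[
\cA=K/I=\bigoplus_a x^a\,\OS_{\supp a}.
\]
The homological degree in $\cA$ is the $\omega$-degree, and the \emph{weight} is the sum of the $x$-degree and the $\omega$-degree. The differential preserves the weight. We write $x^\sigma=\prod_{G\in\sigma}x_G$.

\begin{prop}\label{prop:model}
The projection $\cA\to A(\Gamma)$ is a quasi-isomorphism.
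\end{prop}
\begin{proof}
The ideal $I$ vanishes in $\omega$-degree $0$, so $H_0(\cA)=A(\Gamma)$. Write
\[
\cA=\bigoplus_{\sigma\not\ni V}x^\sigma\,\Q[x_G\colon G\in\sigma\cup\{V\}]\otimes\OS_\sigma,
\]
and let $d_0$ be the part of $d$ that preserves the summands. The rest of $d$ increases $|\sigma|$. On the summand of $\sigma$ we have $d_0=\sum_G t_G\partial_G$, where $G$ runs over $\sigma\cup\{V\}$. Here $\partial_G$ is the Orlik--Solomon differential of $\Gamma_{\sigma,G}$, and $t_G$ is the sum of $x_H$ over all $H\in\sigma\cup\{V\}$ containing $G$. The $t_G$ are free generators of the polynomial ring. Moreover, $\OS_\sigma$ is the tensor product of $\bOS_\sigma$ and an exterior algebra on one edge from each $\Gamma_{\sigma,G}$. Hence the $d_0$-homology of the summand is $x^\sigma\bOS_\sigma$. Since the $\iota_G$ anticommute, $\bigoplus_\sigma x^\sigma\bOS_\sigma$ is a subcomplex of $\cA$, and its inclusion is a quasi-isomorphism.

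The algebra $\bOS_\sigma$ is generated by the logarithmic forms $\omega_e-\omega_f$ with $e,f$ in the same $\Gamma_{\sigma,G}$. The component $\bOS_\sigma\to\bOS_{\sigma\cup\{H\}}$ of the differential is induced by $\iota_H$, which is the Poincar\'e residue along $D_H$. Our subcomplex is therefore the first page of the Gysin spectral sequence of the stratification. In it, $H^q(U_\sigma)(-p)$ with $p=|\sigma|$ contributes to $H^{2p+q}(\bM(\Gamma))$, and $d_r$ sends $(p,q)$ to $(p+r,q-2r+1)$. This term is pure of Hodge weight $2p+2q$, so $d_r=0$ for $r\geq 2$. As $H^{2p+q}(\bM(\Gamma))$ is pure of Hodge weight $2p+q$, the second page vanishes for $q>0$.
\end{proof}

\subsection{Regularity in the divisor variables}
In this subsection an \emph{algebra} is a quotient of a polynomial ring in variables $x$, tensored with an exterior algebra in variables $\omega$, by an ideal homogeneous in both degrees. Modules are graded and finitely generated. For a module $N$ over an algebra $S$, put
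\[
\reg_SN=\sup\{j-n\colon \Tor^S_n(N,\Q)\text{ is nonzero in $x$-degree }j\}.
\]
We call $S$ \emph{linear} if $\reg_S\Q\le0$. No condition is imposed on the $\omega$-degree. If there are no variables $\omega$, linear means Koszul. The following change-of-rings arguments are standard; compare \cite{CDR13}. The letter $a$ denotes the $x$-degree, or the multidegree in the variables $x$ when everything is multigraded.

\begin{lemma}\label{lem:rings}
Let $P\to S$ be a homomorphism of algebras and $N$ an $S$-module.
\begin{itemize}
\item[(i)] Suppose that $P\to S$ is onto. Then $\reg_PN\le\reg_SN+\reg_PS$. If $\Tor_n^S(\Q,\Q)_a\neq0$, then either $\Tor_n^P(\Q,\Q)_a\ne0$, or
\[
\Tor^S_{n-r}(\Q,\Q)_{a'}\ne0\quad\text{and}\quad\Tor^P_{r-1}(S,\Q)_{a''}\neq0
\]
for some $r\ge2$ and $a=a'+a''$. In particular, if $P$ is linear and $\reg_PS\le1$, then $S$ is linear.
\item[(ii)] If $N$ is free over $P$, then $\Tor^S(N\otimes_P\Q,\Q)\cong\Tor^S(N,\Q)\otimes\Tor^P(\Q,\Q)$.
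\item[(iii)] If $S$ is linear and $P$ is a retract of $S$, then $P$ is linear, and $\reg_SL\le\reg_PL$ for every $P$-module $L$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Use the spectral sequence $\Tor_p^S(N,\Q)\otimes\Tor_q^P(S,\Q)\Rightarrow\Tor^P_{p+q}(N,\Q)$. For $N=\Q$, a class in the row $q=0$ either survives or supports a nonzero differential $d_r$. The last claim follows by induction on $n$.

(ii) Let $F$ be the minimal free resolution of $N$ over $S$, and $F'$ that of $\Q$ over $P$. Then $F\otimes_PF'$ is a minimal complex of free $S$-modules, quasi-isomorphic to $N\otimes_P\Q$.

(iii) By (ii) with $N=P$, the algebra $P$ is linear and $\reg_SP\le0$. Now apply (i) to the retraction.
\end{proof}

\begin{lemma}\label{lem:variable}
Let $S'$ be a multigraded algebra, $N=S'/J$ a nonzero multigraded quotient, and $S=S'[x]/xJ[x]=S'\oplus xN[x]$.
\begin{itemize}
\item[(i)] The algebra $S$ is linear if and only if $S'$ is linear and $\reg_{S'}N\le0$.
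\item[(ii)] If $\Tor_n^S(\Q,\Q)_a\ne0$ with $|a|>n$, and $n$ is minimal with this property, then $x$ has exponent at most $1$ in $a$.
\end{itemize}
\end{lemma}
\begin{proof}
Call $(n,a)$ a \emph{degree} of $S$ if $\Tor_n^S(\Q,\Q)_a\neq0$. Split the bar complex of $S$ according to the exponent of $x$. Exponent $0$ gives $\Tor^{S'}(\Q,\Q)$. Exponent $1$ gives a two-sided bar complex, with homology
\[
x\cdot\Tor^{S'}(N,\Q)\otimes\Tor^{S'}(\Q,\Q)
\]
shifted up by one homological degree. In particular, every degree of $P=S'[x]$ is a degree of $S$ with exponent at most $1$. For $r\ge2$ we have $\Tor^P_{r-1}(S,\Q)=x\cdot\Tor^{S'}_{r-1}(N,\Q)$, so each nonzero component of this group gives a degree $(r,a'')$ of $S$ with exponent $1$. By Lemma \ref{lem:rings}(i) and induction, every degree of $S$ is a sum of degrees with exponent at most $1$. Both claims follow.
\end{proof}

Let $\cA^\natural$ be the algebra $\cA$ without its differential. It is multigraded in the variables $x_G$. We write $\BB$ for the reduced bar complex of a dg algebra, graded by the length of a word plus its $\omega$-degree.

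\begin{prop}\label{prop:criterion}
If $\cA^\natural$ is linear, then $A(\Gamma)$ is Koszul. Moreover, for every $\Gamma$ the group $H_i(\BB K)$ vanishes in weights greater than $i$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:model}, $\Tor^{A(\Gamma)}(\Q,\Q)=H(\BB\cA)$. There is a spectral sequence converging to it that starts from $\Tor^{\cA^\natural}(\Q,\Q)$. A class in $\Tor_n$ of $x$-degree $j$ and $\omega$-degree $w$ has total degree $n+w$ and weight $j+w$. Linearity says that $j\le n$. The same argument applies to $K$, since $R\otimes\Lambda$ is linear.
\end{proof}

\section{Short orderings and the Koszul property}\label{sec:koszul}

In this section we show that $\cA^\natural$ is linear for every graph with a short ordering. We begin with examples of such graphs. We then reduce the problem to families of disjoint tubes, and treat these by a Gr\"obner degeneration.

\subsection{Short orderings}
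Given a total ordering of $E$, a \emph{broken circuit} of a matroid on $E$ is a circuit with its smallest element removed.

\begin{defi}
An ordering of $E$ is short if every cycle of length at least $5$ has a chord that is smaller than all edges of one of the two arcs joining its ends.
\end{defi}

If the arc in question contains the smallest edge of the cycle, then the other arc has the same property. So, by induction on the length, an ordering is short exactly when every broken circuit of $\Gamma$ contains one with at most three edges.

Recall that a graph is \emph{chordal} if its induced cycles are all triangles. It is \emph{chordal bipartite} if it is bipartite and its induced cycles all have length $4$. A \emph{cograph} is a graph obtained from single vertices by disjoint unions and joins. Complete multipartite graphs are cographs.

\begin{prop}\label{prop:classes}
Chordal graphs, chordal bipartite graphs, cographs and complements of chordal graphs have short orderings.
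\end{prop}
\begin{proof}
Let $uv$ be the largest edge of a cycle of length at least $5$, and let $s,u,v,t$ be consecutive vertices of the cycle. It suffices to arrange that one of the following holds:
\begin{equation}\label{eq:peak}
sv\in E,\ sv<su;\qquad ut\in E,\ ut<vt;\qquad st\in E,\ st<\min(su,vt).
\end{equation}
Given an ordering of $V$, the \emph{lexicographic} ordering compares two edges first by their larger ends and then by their smaller ends.

\emph{Chordal graphs.} Order $V$ so that the smaller neighbours of each vertex form a clique \cite{Gol80}, and order $E$ lexicographically. We may assume that $u<v$. Then $t<v$, so $ut$ is an edge smaller than $vt$.

\emph{Chordal bipartite graphs.} The colour classes $X,Y$ can be ordered so that $ab,ab',a'b\in E$ implies $a'b'\in E$ whenever $a'<a$ in $X$ and $b'<b$ in $Y$ \cite{Lub87}. Put $X$ before $Y$ and order $E$ lexicographically. Since $su,vt<uv$, we have $s<v$ and $t<u$. So the third alternative in \eqref{eq:peak} holds.

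\emph{Cographs.} The vertices are the leaves of a rooted binary tree whose nodes are labelled as unions or joins. Two vertices are adjacent if and only if their nearest common ancestor is a join. Order $V$ arbitrarily. Order the edges by the depth of the nearest common ancestor of their ends, starting from the root, and break ties lexicographically.

Let $\nu$ be the nearest common ancestor of $u$ and $v$. Since $su<uv$, either $s$ is not a descendant of $\nu$, or $s$ lies in the same branch of $\nu$ as $v$ and $s<v$. The analogous statement holds for $t$. If neither $s$ nor $t$ is a descendant of $\nu$, then the first alternative holds when $v<u$, and the second when $u<v$. Otherwise, by symmetry, $t$ lies in the same branch as $u$ and $t<u$. Then $st$ is an edge with the same ancestor as $su$, and $st<su$. We also have $st<vt$, either by depth or because $s<v$.

\emph{Complements of chordal graphs.} There are subtrees $T_v$ of a tree such that $uv\in E$ if and only if $T_u\cap T_v=\varnothing$ \cite{Gol80}. Give the edges of the tree length $1$, and replace each $T_v$ by its closed neighbourhood of a small generic radius. Then the distances $\delta(u,v)$ between $T_u$ and $T_v$, for $uv\in E$, are pairwise distinct. Order $E$ by decreasing distance.

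Identify the shortest path from $T_u$ to $T_v$ with a segment $[0,\ell]$. Since $\delta(s,u)>\ell$ and $\delta(t,v)>\ell$, the subtrees $T_s$ and $T_t$ miss this segment. Let $h,h'$ be their distances from it, attained at the points $a,b\in[0,\ell]$. If $a\le\ell/2$, then $\delta(s,v)=\ell-a+h\ge a+h\ge\delta(s,u)$, and the first alternative holds. Symmetrically, the second holds if $b\ge\ell/2$. Otherwise $b<\ell/2<a$. Then $\delta(s,u)=a+h$, $\delta(t,v)=\ell-b+h'$ and
\[
\delta(s,t)=h+h'+a-b=\delta(s,u)+\delta(t,v)-\ell,
\]
which gives the third alternative.
\end{proof}

\subsection{Reduction to disjoint tubes}
For a set $T$ of tubes, let $\cA_T\subset\cA^\natural$ be the subalgebra generated by all $\omega_e$ and the $x_G$ with $G\in T$. If $T'\subset T$, then $\cA_{T'}$ is a retract of $\cA_T$.

\begin{prop}\label{prop:disjoint}
If $\cA_T$ is linear for every family $T$ of pairwise disjoint tubes, then $\cA^\natural$ is linear.
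\end{prop}
\begin{proof}
We show that every $\cA_T$ is linear, by induction on $|T|$. If the members of $T$ are not pairwise disjoint, then some maximal member $G$ meets another member. Let $T_{\mathrm{in}}$ consist of the members properly contained in $G$, and $T_{\mathrm{out}}$ of those disjoint from $G$. We have
\[
\cA_T=S'\oplus x_GN[x_G],\qquad S'=\cA_{T\setminus\{G\}},\qquad N=\bigoplus_a x^a\,\OS_{\supp a\cup\{G\}},
\]
where $a$ runs over the multidegrees with nested support in $T_{\mathrm{in}}\cup T_{\mathrm{out}}$. The algebra $S'$ is linear by induction. By Lemma \ref{lem:variable}(i), it remains to show that $\reg_{S'}N\le0$.

If $G\in\sigma$, then $M_\sigma$ is the direct sum of a matroid on the edges inside $G$ and a matroid on the other edges. The first depends only on the members of $\sigma$ inside $G$, and the second only on the other members. Hence
\[
N=P\otimes N_{\mathrm{out}},
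\]
where $P$ is the algebra $\cA_{T_{\mathrm{in}}}$ of the graph $\Gamma|_G$, and $N_{\mathrm{out}}$ involves only $T_{\mathrm{out}}$ and the edges not contained in $G$. The action of $P$ on $N$ comes from the natural homomorphism $P\to S'$. So Lemma \ref{lem:rings}(ii) gives $\reg_{S'}N\le\reg_{S'}N_{\mathrm{out}}$. The algebra $S'$ acts on $N_{\mathrm{out}}$ through its retract $S''=\cA_{T_{\mathrm{out}}}$. By Lemma \ref{lem:rings}(iii), it suffices to show that $\reg_{S''}N_{\mathrm{out}}\le0$.

The set $T_{\mathrm{out}}\cup\{G\}$ is smaller than $T$, so its algebra is linear. Let $P_0$ be the Orlik--Solomon algebra of $\Gamma|_G$. Lemma \ref{lem:variable}(i), applied to this smaller set, gives $\reg_{S''}(P_0\otimes N_{\mathrm{out}})\le0$. Since $\Tor^{P_0}(\Q,\Q)$ has $x$-degree $0$, Lemma \ref{lem:rings}(ii) now yields $\reg_{S''}N_{\mathrm{out}}\le0$.
\end{proof}

\subsection{Gr\"obner degeneration}
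Fix a short ordering and a family $T$ of pairwise disjoint tubes. Filter $\Lambda$ by giving the $i$-th edge the weight $2^i$. The initial ideal of $I_\tau$ is generated by the monomials $\omega_B$, where $B$ is a broken circuit of $M_\tau$ \cite{Yuz01}. So the associated graded algebra of $\cA_T$ is
\[
S=\bigl(\Q[x_H\colon H\in T]\otimes\Lambda\bigr)\big/\bigl(x^\tau\omega_B\colon\tau\subset T,\ B\text{ a broken circuit of }M_\tau\bigr).
\]
In each degree, $\Tor^{\cA_T}(\Q,\Q)$ is a subquotient of $\Tor^S(\Q,\Q)$. It is therefore enough to prove that $S$ is linear.

Partition $V$ into \emph{blocks}: the members of $T$ and the remaining single vertices. For a set $W$ of variables, let $V(W)\subset V$ be the union of the tubes and edges that index them, and put
\[
\Phi(W)=\sum_{\text{blocks }H}\min\bigl(2,\,|V(W)\cap H|\bigr).
\]
We apply $\Phi$ to a monomial through its set of variables. Each variable has $\Phi=2$, and $\Phi(W)$ is at least twice the number of variables $x_H$ in $W$. The summands are concave functions of $|V(W)\cap H|$, so
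\begin{equation}\label{eq:submodular}
\Phi(W\cup W')\le\Phi(W)+\Phi(W')-\Phi(W\cap W').
\end{equation}

\begin{lemma}\label{lem:small}
The defining ideal of $S$ is generated by squarefree monomials $g$ with $\Phi(g)\le4$.
\end{lemma}
\begin{proof}
Let $B$ be a broken circuit of $M_\tau$. If it lies inside a member of $\tau$, then it is a broken circuit of $\Gamma$. It then contains one with at most three edges, hence with at most four vertices, and we are done.

Otherwise $B$ comes from a cycle of the multigraph obtained by contracting the members of $\tau$. Call an edge \emph{external} if no member of $\tau$ contains it. Consider the cycles $Z$ of $\Gamma$ with the following properties:
\begin{itemize}
\item[(a)] the vertices of $Z$ in any member of $\tau$ are consecutive on $Z$;
\item[(b)] $Z$ has external edges, and all of them except the smallest one belong to $B$.
\end{itemize}
We obtain such a cycle by inserting paths inside the contracted tubes. Let $Z$ be a shortest one, and let $e_0$ be its smallest external edge.

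Suppose that $Z$ has length at least $5$. Take a chord $f$ that is smaller than all edges of an arc $Y$. If $f$ is not external, it shortens $Z$ inside a member of $\tau$, which is impossible. So $f$ is external, and both cycles into which it splits $Z$ satisfy (a). If $e_0\notin Y$, then $Y\cup\{f\}$ satisfies (b). If $e_0\in Y$, then $f<e_0$ and the other cycle satisfies (b). In both cases we get a contradiction.

Thus $Z$ has at most four vertices. Let $\tau'$ consist of the members of $\tau$ that contain an edge of $Z$. The external edges of $Z$ form a circuit of $M_{\tau'}$, whose broken circuit $B'$ lies in $B$. The relation $x^{\tau'}\omega_{B'}$ divides $x^\tau\omega_B$. Each block contributes to $\Phi(x^{\tau'}\omega_{B'})$ at most the number of its vertices on $Z$, so $\Phi(x^{\tau'}\omega_{B'})\le4$.
\end{proof}

The next argument follows chains of overlapping relations. It is in the spirit of Berglund's description of Poincar\'e series of monomial rings \cite{Ber06}.

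\begin{lemma}\label{lem:monomial}
The algebra $S$ is linear.
\end{lemma}
\begin{proof}
Let $W$ be a set of variables. Call a monomial \emph{$W$-admissible} if it is a variable, or if it is obtained from one of the generators $g$ of Lemma \ref{lem:small} by erasing a nonempty set of variables belonging to $W$. By \eqref{eq:submodular}, such a monomial $m$ satisfies $\Phi(W\cup m)\le\Phi(W)+2$.

Grade $S$ by monomials in all the variables. We claim that if an ideal $J\subset S$ is generated by $W$-admissible monomials, then
\begin{equation}\label{eq:chain}
\Tor_n^S(S/J,\Q)_\mu\neq0\quad\Longrightarrow\quad\Phi(W\cup\mu)\le\Phi(W)+2n.
\end{equation}
We use induction on $n$, and then on the number of generators of $J$. The cases $n=0$ and $J=0$ are clear. Write $J=J'+(m)$ and consider the exact sequence
\[
0\to S/(J':m)\xrightarrow{\ m\ }S/J'\to S/J\to0.
\]
A class of $\Tor_n^S(S/J,\Q)_\mu$ either comes from $S/J'$, or gives a nonzero class in $\Tor^S_{n-1}(S/(J':m),\Q)_{\mu/m}$. The ideal $(J':m)$ is generated by three kinds of monomials:
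\begin{itemize}
\item $m'/\gcd(m',m)$ for the generators $m'$ of $J'$;
\item $g/\gcd(g,m)$ for the relations $g$ that share a variable with $m$;
\item the variables $\omega_e$ that divide $m$.
\end{itemize}
All of them are $(W\cup m)$-admissible. By induction, $\Phi(W\cup\mu)\le\Phi(W\cup m)+2(n-1)$. This proves \eqref{eq:chain}.

Take $W=\varnothing$ and let $J$ be the augmentation ideal. We see that a multidegree of $\Tor_n^S(\Q,\Q)$ involves at most $n$ different variables $x_H$. Suppose that $S$ is not linear, and choose $\Tor_n^S(\Q,\Q)_a\ne0$ with $|a|>n$ and $n$ minimal. The relations of $S$ are squarefree, so Lemma \ref{lem:variable}(ii) applies to each $x_H$. Hence $a$ is squarefree and $|a|\le n$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:koszul}
If $\Gamma$ has a short ordering, then $A(\Gamma)$ is Koszul.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:monomial}, the algebra $\cA_T$ is linear for every family of disjoint tubes. Apply Proposition \ref{prop:disjoint} and then Proposition \ref{prop:criterion}.
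\end{proof}

\subsection{Rational homotopy of modular compactifications}
Dotsenko \cite{Dot22} deduced the following statement for complete graphs from the Koszul property. His deduction now applies to all the spaces $\bM_{0,\K_\lambda}$.

\begin{corollary}\label{cor:homotopy}
Let $X=\bM(\Gamma)$, where $\Gamma$ has a short ordering; for instance, $X=\bM_{0,\K_\lambda}$. Then $X$ is coformal, $H_\bullet(\Omega X;\Q)$ is the Koszul dual algebra of $A(\Gamma)$, and the ranks $r_k=\dim\pi_{k+1}(X)\otimes\Q$ satisfy
\[
P_\Gamma(q):=\sum_i\dim H^{2i}(X;\Q)\,q^i=\prod_{k\ge1}(1-q^k)^{(-1)^kr_k}.
\]
\end{corollary}
\begin{proof}
The variety $X$ is an iterated blow-up of a projective space, so it is simply connected. It is formal by \cite{DGMS75}. A simply connected formal space of finite type with Koszul cohomology is coformal, and its loop space homology is the Koszul dual algebra \cite{Ber14}. Hence $H_\bullet(\Omega X;\Q)$ has Hilbert series $1/P_\Gamma(-t)$. By the Milnor--Moore theorem, this series equals $\prod_{k\text{ odd}}(1+t^k)^{r_k}\prod_{k\text{ even}}(1-t^k)^{-r_k}$. Put $t=-q$.
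\end{proof}

The polynomials $P_{\K_\lambda}$ are given by the functional equation of \cite[\S4.5]{KL24}. That equation thus determines all rational homotopy groups of $\bM_{0,\K_\lambda}$.

\begin{example}
The graph $\K_{(3,2)}$ is not chordal. It has $15$ tubes with at least three vertices, so $P_{\K_{(3,2)}}(q)=1+15q+15q^2+q^3$. The groups $\pi_2,\pi_3,\pi_4$ of the corresponding threefold have ranks $15$, $105$ and $896$.
\end{example}

\section{Cycles and counterexamples}\label{sec:cycles}

In this section we describe the ideal $I\subset K$ for graphs with exactly one cycle. Its generators of $x$-degree $3$ are the source of nonlinear syzygies. We show that some of them survive the differential for cycles of length at least $8$, and that all of them cancel for shorter cycles.

\subsection{Graphs with one cycle}
Let $\Gamma$ have exactly one cycle $C$. Call a tube \emph{partial} if it contains some but not all edges of $C$. By a \emph{family} we mean a set $\sigma$ of pairwise disjoint partial tubes, possibly empty. Write $\sigma\preceq\sigma'$ if each member of $\sigma$ is contained in a member of $\sigma'$. Let $D(\sigma)$ be the set of edges of $C$ that lie in no member of $\sigma$. Then $|D(\sigma)|\ge\max(2,|\sigma|)$.

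If $\sigma$ is the family of maximal partial members of a nested set $\tau$, then $D(\sigma)$ is the only circuit of $M_\tau$. Thus $I_\tau=I_\sigma=(\partial\omega_{D(\sigma)})$. Let $P_\sigma$ be the sum of the spaces $x^aI_\sigma$ over all $a$ whose support has $\sigma$ as its family of maximal partial members. Put
\[
y_\sigma=x^\sigma\,\partial\omega_{D(\sigma)}\in P_\sigma,
\]
and let $\m$ be the augmentation ideal of $K$.

\begin{lemma}\label{lem:pieces}\hfill
\begin{itemize}
\item[(i)] Every linear extension of $\preceq$ defines a filtration of $I$ by dg $R$-submodules with quotients $P_\sigma$. Ignoring the differential, $\Tor_p^R(P_\sigma,\Q)$ is concentrated in $x$-degree $p+|\sigma|$ and in $\omega$-degrees at least $|\sigma|-1$.
\item[(ii)] The elements $y_\sigma$ form a basis of the complex $I/\m I$. In this complex
\[
dy_\sigma=\sum_G\pm\, y_{\sigma\cup\{G\}},
\]
where $G$ runs over the tubes that are disjoint from all members of $\sigma$ and contain exactly one edge of $C$. For fixed $\sigma$, the sign depends only on this edge.
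\end{itemize}
\end{lemma}
\begin{proof}
(i) Multiplication by a variable can only increase $\sigma$, which gives the filtration. Let $R_\sigma$ be the retract of $R$ generated by those $x_G$ for which $\sigma\cup\{G\}$ is nested and $G$, if partial, lies in a member of $\sigma$. As an $R$-module, $P_\sigma=x^\sigma R_\sigma\otimes I_\sigma$. The module $R_\sigma$ has a linear resolution by Lemma \ref{lem:rings}(iii). The ideal $I_\sigma$ starts in degree $|D(\sigma)|-1$.

(ii) The $y_\sigma$ generate $I$ and have distinct multidegrees. If $D\subsetneq D'$, then $\partial\omega_{D'}$ is a multiple of $\partial\omega_D$ by an element of positive degree. Hence $y_\sigma\notin\m I$.

Put $D=D(\sigma)$, and let $D_G$ be the set of edges of $D$ contained in $G$. Then $\iota_G\partial\omega_D=0$ if $D_G$ is empty or equal to $D$. Otherwise
\[
\iota_G\partial\omega_D=\pm\,\partial\omega_{D_G}\,\partial\omega_{D\setminus D_G}.
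\]
In this case the term $x_G\iota_Gy_\sigma$, if nonzero, is a multiple of $y_{\sigma'}$, where $\sigma'$ consists of the maximal members of $\sigma\cup\{G\}$. It lies in $\m I$ unless $|D_G|=1$ and $G$ contains no member of $\sigma$.
\end{proof}

\subsection{Nonlinear syzygies}

\begin{lemma}\label{lem:detect}
Let $z$ be a linear combination of elements $y_\sigma$ with $|\sigma|=3$, homogeneous of $\omega$-degree $w\le4$. If $z$ defines a nonzero homology class of $I/\m I$, then $\Tor^{A(\Gamma)}_{w+2}(\Q,\Q)_{w+3}\ne0$.
\end{lemma}
\begin{proof}
Let $R_+$ be the augmentation ideal of $R$. Consider the double complex $\bigoplus_pI\otimes R_+^{\otimes p}$, with the bar differential and the differential $d$. We first extend $z=z_0$ to a cycle $z_0+z_1+\cdots$, where $z_p\in I\otimes R_+^{\otimes p}$ has $x$-degree $p+3$ and $\omega$-degree $w-p$.

The obstruction to finding $z_{p+1}$ is the class of $dz_p$ in $\Tor_p^R(I,\Q)$. It has $x$-degree $p+4$ and $\omega$-degree $w-p-1$. By Lemma \ref{lem:pieces}(i), only families with four members contribute to this $x$-degree, and they do so in $\omega$-degrees at least $3$. So the obstruction group vanishes unless $p=0$ and $w=4$. In that case it is spanned by some of the $y_\sigma$, and so it embeds in $I/\m I$. There $dz=0$ by assumption. Hence the extension exists.

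Let $Z$ be the kernel of the surjection $\BB K\to\BB\cA$. Our double complex, shifted by one, is a subcomplex of $Z$. So we have a cycle in $Z$ of degree $w+1$ and weight $w+3$. The projection of $Z$ onto words of length one, followed by reduction modulo $\m I$, is a chain map to the shifted complex $I/\m I$. It sends our cycle to $z$. Therefore $H_{w+1}(Z)_{w+3}\neq0$. By Proposition \ref{prop:criterion} we have $H_{w+1}(\BB K)_{w+3}=0$, and the long exact sequence gives $H_{w+2}(\BB\cA)_{w+3}\ne0$. It remains to apply Proposition \ref{prop:model}.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $\Gamma$ be a connected graph.
\begin{itemize}
\item[(i)] If $\Gamma$ has an induced cycle of length $8$, then $\Tor^{A(\Gamma)}_6(\Q,\Q)_7\neq0$.
\item[(ii)] Take a cycle, partition its vertices into three paths with at least two vertices each, and attach a pendant vertex to each of these paths that has exactly two vertices. If $\Gamma$ has an induced subgraph of this form, then $\Tor^{A(\Gamma)}_4(\Q,\Q)_5\neq0$. In particular, this holds if $\Gamma$ has an induced cycle of length at least $9$.
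\end{itemize}
In both cases $A(\Gamma)$ is not Koszul.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:retract}, we may assume that $\Gamma$ is the indicated subgraph.

(i) The weight of $y_\sigma$ is $|\sigma|+|D(\sigma)|-1$. It equals $7$ exactly when all members of $\sigma$ are edges. So the weight $7$ part of $I/\m I$ has a basis indexed by the matchings of $\Cyc_8$. Graded by the size of the matching, it has the form
\[
\Q\longrightarrow\Q^{8}\longrightarrow\Q^{20}\longrightarrow\Q^{16}\longrightarrow\Q^{2}.
\]
The coefficients of a cycle in $\Q^8$ at any two disjoint edges agree up to a fixed sign. The disjointness graph on the edges is connected, so the second arrow has rank at least $7$. The third arrow then has rank at most $13$, while the last one has kernel of dimension at least $14$. Hence there is a nonzero homology class spanned by matchings of size $3$. It has $\omega$-degree $4$, and Lemma \ref{lem:detect} applies.

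(ii) Let $Y_1,Y_2,Y_3$ be the three paths. Let $H_i$ be $Y_i$ together with its pendant vertex, if it has one. Put $z=y_{\{H_1,H_2,H_3\}}$. This element has $\omega$-degree $2$. The $H_i$ cover $V$, so $z$ is a cycle of $I/\m I$.

Put $\epsilon_i(H_i)=1$, and $\epsilon_i(Y_i)=-1$ if $Y_i\ne H_i$. Define a linear functional on $I/\m I$ by
\[
\varphi(y_{\{G_1,G_2,G_3\}})=\epsilon_1(G_1)\,\epsilon_2(G_2)\,\epsilon_3(G_3)\qquad\text{for }G_i\in\{Y_i,H_i\},
\]
and let it vanish on all other basis elements. By Lemma \ref{lem:pieces}(ii), a term of $dy_\sigma$ is seen by $\varphi$ only if the added tube is $Y_i$ or $H_i$, where $Y_i$ is a single edge. In that case both tubes occur with the same sign, and their contributions cancel. So $\varphi\circ d=0$ and $\varphi(z)=1$. Thus $z$ is not a boundary, and Lemma \ref{lem:detect} applies.
\end{proof}

\subsection{Short cycles}

\begin{theorem}\label{thm:cycles}
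The ring $A(\Cyc_n)$ is Koszul if and only if $n\le7$.
\end{theorem}
\begin{proof}
In view of Theorem \ref{thm:counter}, let $n\le7$. A family now has at most three members. We identify a family with the set of edges it covers, so that $\preceq$ becomes inclusion.

\emph{Step 1: cancelling a pair.} Let $e$ be an edge disjoint from all members of $\sigma$, and let $\sigma'=\sigma\cup\{e\}$. Suppose that $\sigma$ and $\sigma'$ are consecutive in a linear extension of $\preceq$. We claim that the subquotient $P_\sigma\oplus P_{\sigma'}$ of $I$ is acyclic.

Every proper tube of a cycle is partial, so $R_{\sigma'}=R_\sigma[x_e]$. Filter the subquotient by the degree in the variables other than $x_e$. The remaining differential is $x_e\iota_e$, and we get the tensor product of $x^\sigma R_\sigma$ with the complex
\[
I_\sigma\xrightarrow{\ \iota_e\ }I_{\sigma'}\xrightarrow{\ \iota_e\ }I_{\sigma'}\xrightarrow{\ \iota_e\ }\cdots.
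\]
Put $D=D(\sigma)$ and $D'=D\setminus\{e\}$, and let $\Lambda'$ be the exterior algebra on the edges outside $D$. Then
\[
I_\sigma=\Lambda'\otimes\langle\partial\omega_D,\omega_D\rangle,\qquad I_{\sigma'}=\Lambda'\otimes\langle1,\omega_e\rangle\otimes\langle\partial\omega_{D'},\omega_{D'}\rangle.
\]
The map $\iota_e$ is exact on $I_{\sigma'}$, and it sends $I_\sigma$ isomorphically onto its kernel in $I_{\sigma'}$. This proves the claim.

\emph{Step 2: pairing all families with three members.} There are no such families for $n\le5$. Number the edges by residues modulo $n$. For $n=6$, use the pairs
\[
\{1,3\}\subset\{1,3,5\},\qquad\{2,4\}\subset\{2,4,6\}.
\]
For $n=7$, use the pairs
\[
\{i,i+4\}\subset\{i,i+2,i+4\},\qquad\{i,i+1,i+3\}\subset\{i,i+1,i+3,i+5\}\qquad(i\in\mathbb{Z}/7).
\]
Each family with three members is the larger set of exactly one pair. The smaller set of a pair is not contained in the larger set of any other pair of the same sizes. List the unpaired sets by size, and insert each pair of sizes $k,k+1$ between the unpaired sets of sizes $k$ and $k+1$. This is a linear extension of $\preceq$ in which every pair is consecutive.

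\emph{Step 3: the regularity bound.} We have filtered $I$ by dg $R$-modules whose quotients are either acyclic or of the form $P_\sigma$ with $|\sigma|\le2$. By Lemma \ref{lem:pieces}(i), the group $H_i(I\otimes^{\mathbb L}_R\Q)$ vanishes in weights greater than $i+2$. The homology of $K\otimes^{\mathbb L}_R\Q=\Lambda$ has weight equal to its degree. The exact sequence $0\to I\to K\to\cA\to0$ and Proposition \ref{prop:model} now give $\reg_RA(\Cyc_n)\le1$. Since $R$ is Koszul, so is $A(\Cyc_n)$, by Lemma \ref{lem:rings}(i).
\end{proof}

\subsection{Bipartite graphs and the remaining cases}
Let $\Gamma^+$ be the graph obtained from $\Gamma$ by attaching a pendant vertex to each vertex.

\begin{corollary}\label{cor:bipartite}
Let $\Gamma$ be a connected bipartite graph. Then $A(\Gamma^+)$ is Koszul if and only if $\Gamma$ is chordal bipartite. If $\Gamma$ has no induced cycle of length $6$, the same criterion holds for $A(\Gamma)$.
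\end{corollary}
\begin{proof}
If $\Gamma$ is chordal bipartite, then so is $\Gamma^+$, and Theorem \ref{thm:koszul} applies to both graphs. Otherwise $\Gamma$ has an induced cycle of even length at least $6$. Then $\Gamma^+$ has an induced subgraph as in Theorem \ref{thm:counter}(ii). If the length is not $6$, it is at least $8$, and Theorem \ref{thm:counter} applies to $\Gamma$ itself.
\end{proof}

A short ordering is not necessary for the Koszul property, as the cycles $\Cyc_5$, $\Cyc_6$ and $\Cyc_7$ show. The four classes of Proposition \ref{prop:classes} consist of \emph{weakly chordal} graphs: neither the graph nor its complement has an induced cycle of length at least $5$. We leave the following question open.

\begin{question}
Does every weakly chordal graph have a short ordering? If not, is $A(\Gamma)$ still Koszul for every connected weakly chordal graph $\Gamma$?
\end{question}

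\end{document}
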